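\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\CF}{\mathcal{C}_{\mathrm{Fb}}}
\newcommand{\CN}{\mathcal{C}_{\mathrm{NoFB}}}
\newcommand{\CE}[1]{\mathcal{C}_{\mathrm{Enh}}^{(#1)}}
\newcommand{\RM}[1]{\mathcal{R}^{(#1)}}
\newcommand{\RF}[1]{R_{\mathrm{Fb},#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}
\title{Feedback Improves the Whole Marton Boundary of Nondegenerate Broadcast Channels, but the Enhanced-Channel Criterion Fails in General}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Wigger showed that feedback of any positive rate improves a rate pair in Marton's region of a discrete memoryless broadcast channel under two main assumptions: one receiver decodes the cloud center strictly better than the other, and the pair is interior to an enhanced-channel outer bound. We remove both assumptions for every \emph{nondegenerate} channel, meaning that no two input letters look alike to a receiver or form a physically degraded subchannel. For such a channel, every pair of positive rates in Marton's region, or in any finite-letter extension of it, is interior to the feedback capacity region. Almost all channels are nondegenerate. For binary-input channels with positive single-user capacities the condition is also necessary.

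We then show that the enhanced-channel criterion is false without a hypothesis on the channel, and that no criterion of its kind exists. We construct two stochastically degraded channels with the same marginals whose joint laws differ only by a relabeling of the output pairs. On the first, perfect feedback does not enlarge the capacity region. On the second, feedback of any positive rate improves every boundary point with positive rates.
\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, capacity region, Marton's inner bound, rate-limited feedback
\end{IEEEkeywords}

\section{Introduction}

When does feedback enlarge the capacity region of a discrete memoryless broadcast channel (DMBC)? El Gamal \cite{EG78} proved that it never does on a physically degraded channel, and Dueck \cite{Dueck} found a channel on which it does. Kramer \cite{Kramer}, Shayevitz and Wigger \cite{SW}, and Venkataramanan and Pradhan \cite{VP} gave general achievable regions and obtained gains by evaluating them on particular channels.

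For scalar Gaussian channels, Ozarow and Leung \cite{OL} established a gain from two feedback links, and Bhaskaran \cite{Bhaskaran} from the stronger receiver's link alone. Ravi, Pillai, Prabhakaran, and Wigger \cite{Ravi} determined exactly when passive noisy feedback helps if the noises are independent.

Our starting point is the work of Wu and Wigger \cite{WW}. They observed that if Receiver~2 decodes the cloud center of a Marton code strictly better than Receiver~1, then some of Receiver~1's outputs can be relayed to Receiver~2 at no cost. This moves the rate pair toward the capacity region of the \emph{enhanced} channel in which Receiver~2 sees both outputs. For strictly essentially less-noisy channels they deduced the following statement, which we call the \emph{enhanced-channel criterion}:
\begin{quote}
Feedback improves every boundary point of the nofeedback capacity region that is interior to both enhanced capacity regions.
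\end{quote}
The enhanced regions are outer bounds, so the criterion is best possible when it holds. Bracher and Wigger \cite{BW} applied the same coding idea to semideterministic channels.

The assumption on the cloud center is restrictive. It fails whenever the two marginal channels coincide. Also, the part of Marton's region beyond superposition coding is attained with cloud centers that both receivers decode equally well \cite[Sec.~III-A]{WW}. In this paper we determine how far the assumption can be removed.

\begin{itemize}
\item We replace it by the nonvanishing of two mutual informations (Theorem~\ref{thm:move}). Our scheme uses feedback to create the spare decoding ability that is assumed in \cite{WW}, at no loss in either rate.
\item For nondegenerate channels no assumption on the code remains. Feedback of any positive rates improves \emph{every} pair of positive rates in every finite-letter Marton region (Theorem~\ref{thm:all}). For binary inputs this happens if and only if the channel is not physically degraded, provided both single-user capacities are positive (Corollary~\ref{cor:binary}).
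\item The enhanced-channel criterion is false for general channels, even stochastically degraded ones. Moreover, the two marginal channels and the channel to a pair of cooperating receivers do not determine whether feedback helps (Theorem~\ref{thm:twins}).
\end{itemize}
Theorem~\ref{thm:all} does not cover points of the nofeedback capacity region that lie in no finite-letter Marton region. That case remains open; see Section~\ref{sec:related}.

Sections~\ref{sec:model}--\ref{sec:def} give the model, the known bounds, and the definition of nondegeneracy. Section~\ref{sec:simple} explains the idea on an example. Section~\ref{sec:results} states the results and Section~\ref{sec:examples} illustrates them. Section~\ref{sec:schemes} describes the coding schemes, Section~\ref{sec:related} discusses related work, and the appendices contain the remaining proofs.

\subsection{Notation}
Alphabets are finite and logarithms are binary. We write $X^n=(X_1,\dots,X_n)$ and $t^+=\max\{t,0\}$. A \emph{sign} is a variable with values $\pm1$. A rate pair $\bR=(R_1,R_2)$ is \emph{positive} if $R_1,R_2>0$, and $\bR'>\bR$ means strict inequality in both coordinates. BSC and BEC stand for binary symmetric and binary erasure channel, and $H_b$ is the binary entropy function.

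\section{Channel model}\label{sec:model}

We use the model of \cite{WW}. The channel law is $W(y_1,y_2|x)$, with $|\mathcal X|\ge2$. Its marginals $W_1,W_2$ have capacities $C_1,C_2$, and $C_{12}=\max_{P_X}I(X;Y_1,Y_2)$. In $N$ channel uses the transmitter sends independent uniform messages $M_1,M_2$ of rates $R_1,R_2$, and Receiver~$i$ decodes $M_i$ from $Y_i^N$. After use $t$, Receiver~$i$ noiselessly returns a function of $Y_i^t$ with values in a set $\mathcal F_{i,t}$, where
\[
\prod_{t=1}^N|\mathcal F_{i,t}|\le 2^{N\RF{i}}.
\]
Each input is a function of the messages and the earlier feedback symbols.

The closure of the set of rate pairs with vanishing average error probability is $\CF$. Without feedback it is denoted $\CN$. The word ``achievable'' always includes limit points. Feedback is \emph{perfect} if every output is returned. Private or shared randomness does not change these regions, since its best realization can be fixed.

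Suppose that $\bR\in\CN$ and that $\bR'$ is achievable with perfect feedback from Receiver~1 alone. Time sharing gives
\begin{equation}\label{eq:ts}
(1-t)\bR+t\bR'\in\CF\quad\text{if }t\in[0,1]\text{ and }t\log|\mathcal Y_1|\le\RF{1}.
\end{equation}

\section{Previous inner and outer bounds}\label{sec:prev}

\subsection{DMBC without feedback}

\subsubsection{Marton's region}
For auxiliary variables $(U_0,U_1,U_2)$ and an input $X=f(U_0,U_1,U_2)$, put
\begin{equation}\label{eq:abc}
a_i=I(U_0;Y_i),\qquad b_i=I(U_i;Y_i|U_0),\qquad c=I(U_1;U_2|U_0).
\end{equation}
Let $\mathcal P(U_0,U_1,U_2)$ be the set of nonnegative pairs with
\begin{subequations}\label{eq:marton}
\begin{align}
R_i&\le a_i+b_i,\qquad i=1,2,\label{eq:single}\\
R_1+R_2&\le\min\{a_1,a_2\}+b_1+b_2-c.\label{eq:sum}
\end{align}
\end{subequations}
The union of these polygons is Marton's region. It is achievable \cite{Marton} and compact \cite{GA}. Let $\RM{k}$ be Marton's region of the product channel $W^k$, scaled by $1/k$. Taking $U_i=M_i$ and applying Fano's inequality shows that $\CN$ is the closure of $\bigcup_k\RM{k}$. Huang, Liu, and Liu \cite{HLL} recently showed that $\RM{2}$ can be strictly larger than $\RM{1}$, so we treat all $k$.

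\subsubsection{Superposition coding}
Let $\mathcal R_{\mathrm{sp}}$ be the union of the polygons $\mathcal P(U,\mathrm{const},X)$. It equals $\CN$ if Receiver~2 is more capable \cite{EG79} or essentially less noisy \cite{Nair} than Receiver~1. A stochastically degraded channel with Receiver~2 stronger has both properties.

\subsubsection{Outer bound}
By \cite{NEG}, for each $\bR\in\CN$ there is a pmf $P_{UX}$ with
\begin{equation}\label{eq:outer}
R_1\le I(U;Y_1),\qquad R_1+R_2\le I(U;Y_1)+I(X;Y_2|U).
\end{equation}

\subsection{DMBC with feedback}

\subsubsection{Enhanced channels}
Revealing $Y_1$ to Receiver~2 produces a physically degraded channel. Its capacity region $\CE{1}$, with or without feedback \cite{EG78}, consists of the pairs with
\begin{equation}\label{eq:enh}
R_1\le I(U;Y_1),\qquad R_2\le I(X;Y_1,Y_2|U)
\end{equation}
for some $P_{UX}$. Define $\CE{2}$ symmetrically. Then $\CF\subseteq\CE{1}\cap\CE{2}$ \cite{OL}.

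\subsubsection{The Wu--Wigger theorem}
Let $\bR\in\mathcal P(U_0,U_1,U_2)$ satisfy $R_2<a_2+b_2$, and assume $a_2>a_1$ and $\RF{1}>0$. Theorem~5 of \cite{WW} states that for every $\bR'\in\CE{1}$,
\begin{equation}\label{eq:move}
(1-\gamma)\bR+\gamma\bR'\in\CF\quad\text{for all sufficiently small }\gamma>0.
\end{equation}
Corollary~4 of \cite{WW} derives the enhanced-channel criterion for strictly essentially less-noisy channels. For these, $\CN$ is attained by superposition coding with $a_2>a_1$ whenever $a_1>0$.

\section{Definitions}\label{sec:def}

\begin{Definition}
A DMBC is \emph{nondegenerate} if, for every nonconstant random input $X$, all of
\[
I(X;Y_1),\qquad I(X;Y_2),\qquad I(X;Y_2|Y_1),\qquad I(X;Y_1|Y_2)
\]
are positive.
\end{Definition}

The condition can be checked on pairs of letters. For $x\ne x'$ define the Bhattacharyya coefficients
\[
\beta_i=\sum_{y_i}\sqrt{W_i(y_i|x)W_i(y_i|x')},\qquad
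\beta=\sum_{y_1,y_2}\sqrt{W(y_1,y_2|x)W(y_1,y_2|x')}.
\]

\begin{Lemma}\label{lem:nondeg}
A DMBC is nondegenerate if and only if $\beta<\beta_i<1$ for $i=1,2$ and all $x\ne x'$. Consequently:
\begin{enumerate}
\item If $W$ is nondegenerate, then so is $W^k$.
\item If the outputs are conditionally independent given the input, nondegeneracy means that $0<\beta_i<1$ for $i=1,2$ and all $x\neq x'$.
\item For fixed alphabets with $|\mathcal Y_1|,|\mathcal Y_2|\ge2$, Lebesgue-almost every DMBC is nondegenerate.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
We have $I(X;Y_i)=0$ exactly when $W_i(\cdot|x)=W_i(\cdot|x')$, that is $\beta_i=1$, for all $x,x'$ in the support of $X$. Likewise, $X-Y_i-(Y_1,Y_2)$ is a Markov chain exactly when all such pairs satisfy
\begin{equation}\label{eq:poly}
W(y_1,y_2|x)W_i(y_i|x')=W(y_1,y_2|x')W_i(y_i|x)\quad\text{for all }y_1,y_2.
\end{equation}
This is the equality condition in the Cauchy--Schwarz inequality $\beta\le\beta_i$, and the equivalence follows.

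For two input words of $W^k$, the coefficients are products over the positions in which the words differ. This gives 1). Under conditional independence $\beta=\beta_1\beta_2$, which gives 2). Finally, degenerate channels lie in finitely many algebraic sets, and these are proper by 2).
\end{IEEEproof}

\section{Motivation: A simple scheme}\label{sec:simple}

Let $X$ be a sign and $Y_i=XN_i$, where $N_1,N_2$ are independent noise signs with means $\eta_1,\eta_2\in(0,1)$. Suppose that we serve Receiver~1 at its capacity. Let $K$ be a further uniform sign, known to the transmitter and to Receiver~1.

In a first channel use, send a uniform $X$. Through feedback the transmitter learns Receiver~1's estimation error $h=X-\eta_1Y_1$. In a second use, send a random sign $X'$ with conditional mean $Kh/2$. Given $K$, all four outputs have mean zero, and
\[
\E[Y_1Y_1'|K]=0,\qquad \E[Y_2Y_2'|K]=\tfrac12K\eta_2^2(1-\eta_1^2).
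\]
Thus Receiver~1's two outputs are still independent and uniform. If its message selects $X$ and the randomness used to draw $X'$, it obtains the full $2C_1$ bits. Receiver~2, on the other hand, sees $K$ in the correlation of its outputs.

Coding over the signs $K$ therefore delivers to Receiver~2, at no cost, a positive-rate message known to Receiver~1. This is the resource that the relaying step of \cite{WW} needs. In Section~\ref{sec:schemes} we create it inside an arbitrary Marton code. There the main task is to keep the correlation between the two satellites without paying more than $c$ for it.

\section{Usefulness of feedback}\label{sec:results}

Our first result obtains \eqref{eq:move} with no comparison between $a_1$ and $a_2$.

\begin{Theorem}\label{thm:move}
Consider any DMBC and $\bR\in\mathcal P(U_0,U_1,U_2)$ such that $R_2<a_2+b_2$ or $c=0$. Assume that
\begin{equation}\label{eq:cond}
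I(U_1;U_2,Y_2|U_0)>0\quad\text{and}\quad I(U_1;U_2,Y_2|U_0,Y_1)>0.
\end{equation}
If $\RF{1}>0$, then \eqref{eq:move} holds for every $\bR'\in\CE{1}$. The same is true with indices $1$ and $2$ exchanged.
\end{Theorem}
\begin{IEEEproof}
See Section~\ref{sec:schemeI} and Appendix~\ref{app:analysis}.
\end{IEEEproof}

\begin{Remark}
Neither condition in \eqref{eq:cond} can be dropped. Let $W_1$ be a BSC with $0<C_1<1$. Take $U_1=X$ uniform, $U_0$ and $U_2$ constant, $\bR=(C_1,0)$, and $\bR'=(0,C_1)$. If $Y_2$ is the noise of this BSC, only the first condition fails, and $C_2=0$. If $Y_2$ is obtained from $Y_1$ through another such BSC, only the second fails, and no achievable pair with $R_2>0$ has sum $C_1$.
\end{Remark}

On nondegenerate channels every positive pair has a representation to which Theorem~\ref{thm:move} applies.

\begin{Theorem}\label{thm:all}
Let the DMBC be nondegenerate. If $\RF{1},\RF{2}>0$, then for every $k\ge1$, every positive pair in $\RM{k}$ lies in the interior of $\CF$. For positive pairs in $\mathcal R_{\mathrm{sp}}$, it suffices that $\RF{2}>0$.
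\end{Theorem}
\begin{IEEEproof}
See Appendix~\ref{app:all}.
\end{IEEEproof}

\begin{Corollary}\label{cor:known}
Let the DMBC be nondegenerate and let $\CN=\RM{k}$ for some $k$. If $\RF{1},\RF{2}>0$, then every positive boundary point of $\CN$ is interior to $\CF$. For nondegenerate more capable or essentially less-noisy channels, feedback from the stronger receiver suffices.
\end{Corollary}

For binary inputs we obtain a converse to El Gamal's theorem.

\begin{Corollary}\label{cor:binary}
Let $|\mathcal X|=2$, $C_1,C_2>0$, and $\RF{1},\RF{2}>0$. The following are equivalent:
\begin{enumerate}
\item The channel is not physically degraded in either direction.
\item Every positive pair in $\bigcup_k\RM{k}$ is interior to $\CF$.
\item $\CF\ne\RM{1}$.
\end{enumerate}
\end{Corollary}
\begin{IEEEproof}
There is only one pair of input letters, so 1) is nondegeneracy and implies 2). The diagonal meets the boundary of $\CF$ in a positive pair, so 2) implies 3). On a physically degraded channel $\CF=\CN=\RM{1}$ by \cite{EG78}, so 3) implies 1).
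\end{IEEEproof}

We turn to the limits of such results, and define two channels $W^{[1]}$ and $W^{[2]}$. Their input is a pair $(j,\sigma)$ of a \emph{mode} $j\in\{1,2,3\}$ and a sign $\sigma$. Their outputs are built from six signs:
\[
Y_1=(V,A,E_1),\qquad Y_2=(V,T,B,E_2).
\]
The six signs are independent and uniform, with one exception in each mode.
\begin{itemize}
\item In mode 1, $V$ is the output of a BSC of capacity $C_1$ with input $\sigma$.
\item In mode 2, $T$ is the output of a BSC of capacity $C_2$ with input $\sigma$.
\item In mode 3 of channel $W^{[i]}$, the sign $B$ is set to $\sigma A$ whenever $E_i=+1$.
\end{itemize}
Thus mode 3 is invisible to each receiver alone, and acts as a BEC of capacity $1/2$ for the two together. The channels differ only in which receiver holds the erasure flag. Choose the parameters so that
\begin{equation}\label{eq:param}
0<\theta\le1,\qquad C_2=\frac12-\frac{\theta}{16},\qquad C_1>0,\qquad \kappa:=\frac{C_2}{C_1}\ge1+\frac{7\theta}{2}.
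\end{equation}
For example, $C_1=1/16$ and $C_2=7/16$ will do. Every ratio $\kappa>1$ is possible.

\begin{Theorem}\label{thm:twins}
Assume \eqref{eq:param}, and let $\mathcal T$ be the triangle of nonnegative pairs with $R_1/C_1+R_2/C_2\le1$.
\begin{enumerate}
\item The channels $W^{[1]}$ and $W^{[2]}$ are stochastically degraded, have the same marginals, and differ by a permutation of $\mathcal Y_1\times\mathcal Y_2$. They have the same regions $\CE{1}$ and $\CE{2}$, and both have $\CN=\mathcal T$.
\item For $W^{[1]}$ we have $\CF=\mathcal T$, even with perfect feedback from both receivers.
\item For $W^{[2]}$, every positive pair in $\mathcal T$ is interior to $\CF$ as soon as $\RF{1}>0$.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}
Under either channel and every input, each of $(A,E_1)$ and $(B,E_2)$ is uniform and independent of $(V,T)$. Hence the marginals agree, and Receiver~2 can simulate $W_1$ by keeping $V$ and drawing two fresh signs. Exchanging $E_1$ and $E_2$ turns one channel into the other, so the quantities in \eqref{eq:enh} agree.

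Time sharing between modes 1 and 2 achieves $\mathcal T$. Appendix~\ref{app:converse} proves the converse in 2). Since $\CN$ depends only on the marginals, this also completes 1). Part 3) is proved in Section~\ref{sec:schemeII}.
\end{IEEEproof}

\begin{Corollary}\label{cor:false}
The enhanced-channel criterion fails for $W^{[1]}$ at every positive boundary point of $\CN$. In particular, the word ``strictly'' cannot be removed from \cite[Corollary~4]{WW}. Moreover, no condition that depends on the channel only through the functionals
\[
P_{UX}\longmapsto I(U;Y_1),\quad I(U;Y_2),\quad I(U;Y_1,Y_2)
\]
is necessary and sufficient for $\CF\ne\CN$, even among stochastically degraded channels.
\end{Corollary}
\begin{IEEEproof}
The common enhanced regions contain the feedback region of $W^{[2]}$. They therefore contain every positive pair of $\mathcal T$ in their interiors. The three functionals coincide for the two channels, and feedback helps on only one of them.
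\end{IEEEproof}

\section{Examples}\label{sec:examples}

\begin{Example}
Consider two BSCs with independent noises and crossover probabilities $0<p_2\le p_1<1/2$. Here $\beta_i=2\sqrt{p_i(1-p_i)}\in(0,1)$, so the channel is nondegenerate. By Corollary~\ref{cor:known}, feedback from Receiver~2 improves all positive boundary points. The corresponding result in \cite{WW} uses feedback from Receiver~1 and requires $p_2<p_1$. For $p_1=p_2$, either link alone suffices here.
\end{Example}

\begin{Example}
Consider a BSC with crossover probability $p\in(0,1/2)$ and an independent BEC with erasure probability $e\in(0,1)$. The channel is nondegenerate because $\beta_2=e$. The BEC is more capable if $e\le H_b(p)$, and otherwise the BSC is essentially less noisy \cite{Nair}. Corollary~\ref{cor:known} thus improves all positive boundary points for all parameters. This adds two cases to \cite[Example~2]{WW}: the case $e=H_b(p)$, and the boundary points with $R_1+R_2=1-e$ when $e<H_b(p)$.
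\end{Example}

\section{Coding schemes}\label{sec:schemes}

\subsection{Coding Scheme I: Modulating the estimation error (Theorem~\ref{thm:move})}\label{sec:schemeI}

In Steps 1--4, Receiver~1 provides perfect feedback, and we send a third independent uniform message of rate $S$. This \emph{side message} is known to Receiver~1 and must be decoded by Receiver~2. We use the following random-binning result.

\begin{Lemma}[{\cite[Theorem~1]{YAG}}]\label{lem:bin}
Let $(G_1^n,G_2^n,Z^n)$ be i.i.d.\ copies of $(G_1,G_2,Z)$. Let $\rho_1,\rho_2\ge0$ satisfy $\rho_i\le H(G_i|Z)$ and $\rho_1+\rho_2\le H(G_1,G_2|Z)$. Then there are labels $L_i=L_i(G_i^n)$, in alphabets of size $2^{n\rho_i+o(n)}$, such that the law of $(L_1,L_2,Z^n)$ is within total variation $o(1)$ of the product of two uniform laws and the law of $Z^n$.
\end{Lemma}

The theorem in \cite{YAG} has strict inequalities. The form above follows by letting the positive rates approach their targets slowly, and by using a constant label for a zero rate.

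\smallskip
\textit{1) A law for two channel uses:}
Let $P$ be the law of $\Omega=(U_0,U_1,U_2,X,Y_1,Y_2)$, and put $Z_i=(U_0,U_i,Y_i)$. By \eqref{eq:cond}, there are values $z,z'$ such that neither of the functions
\begin{align*}
h&=P(Z_2=z\,|\,U_0,U_1,Y_1)-P(Z_2=z\,|\,U_0,Y_1),\\
g&=P(Z_2=z'\,|\,U_0,U_1)-P(Z_2=z'\,|\,U_0)
\end{align*}
vanishes almost surely. Both are bounded by one in absolute value, and
\begin{equation}\label{eq:hg}
\E[h|U_0,Y_1]=0,\qquad \E[g|U_0]=0,\qquad \E[h|Z_2]\not\equiv0,\qquad \E[g|Z_2]\not\equiv0.
\end{equation}
The last two claims hold because $\E[h\mathbf 1\{Z_2=z\}]=\E[h^2]$ and $\E[g\mathbf 1\{Z_2=z'\}]=\E[g^2]$.

Start from independent $\Omega,\Omega'\sim P$ and an independent uniform sign $K$. For a small $\varepsilon\in(0,1)$, reweight their joint law by the density
\begin{equation}\label{eq:law}
1+\varepsilon K\,h(\Omega)\,g(\Omega').
\end{equation}
Under the new law, $\Omega$, $K$, and $\Omega'$ keep their marginals and are pairwise independent. Write
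\[
\bar U_0=(U_0,K,U_0'),\qquad \bar U_i=(U_i,U_i'),\qquad \bar Y_i=(Y_i,Y_i'),\qquad \iota_1=I(\Omega,K;\Omega').
\]
Note that $\iota_1\to0$ as $\varepsilon\to0$. The \emph{ideal law} is that of $n$ i.i.d.\ copies of $(\Omega,K,\Omega')$.

\smallskip
\textit{2) Labels:}
Split $c$ as $r_2=\min\{c,\,a_2+b_2-R_2\}$ and $r_1=c-r_2$. By \eqref{eq:marton},
\begin{equation}\label{eq:split}
0\le r_i\le c,\qquad R_i\le a_i+b_i-r_i,\qquad i=1,2.
\end{equation}
Put $\rho_i=H(U_i|U_0)-r_i\ge0$, so that $\rho_1+\rho_2=H(U_1,U_2|U_0)$. If $c>0$, then $r_2>0$ by hypothesis and $\rho_1\ge r_2$; choose $\varepsilon$ so that $\iota_1\le r_2$. If $c=0$, then $\rho_1>0$ by \eqref{eq:cond}; choose $\varepsilon$ so that $\iota_1\le\rho_1$.

Apply Lemma~\ref{lem:bin} twice under the ideal law, to obtain
\begin{itemize}
\item labels $L_i(U_i^n)$ of rates $(\rho_1,\rho_2)$, with $Z=\bar U_0$;
\item labels $L_i'(U_i'^n)$ of rates $(\rho_1-\iota_1,\rho_2)$, with $Z=(\Omega,K,U_0')$.
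\end{itemize}
Appendix~\ref{app:analysis} checks that these rates are admissible.

\smallskip
\textit{3) Inner encoder:}
The inner encoder is given values of $\bar U_0^n$, $(L_1,L_1')$, and $(L_2,L_2')$, and uses the channel $2n$ times. It first draws $(U_1^n,U_2^n)$ from the ideal conditional law given $(\bar U_0^n,L_1,L_2)$, and sends $X^n$. It then draws $(U_1'^n,U_2'^n)$ from the ideal conditional law given $(\Omega^n,K^n,U_0'^n,L_1',L_2')$, and sends $X'^n$. If a conditioning event has probability zero, it makes a fixed choice.

By \eqref{eq:law}, the second conditional law depends on $\Omega^n$ only through $Z_1^n$. Feedback of $Y_1^n$ therefore suffices.

\smallskip
\textit{4) Outer code and decoding:}
Repeated use of the inner encoder, with fresh randomness, is a DMBC without feedback whose outputs are $\bar Y_1^n$ and $\bar Y_2^n$. Give it an i.i.d.\ $\bar U_0^n$ with the ideal marginal and four independent uniform labels, independent of $\bar U_0^n$. Call the result the \emph{actual law}. Under it, put
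\[
\tilde a_i=\frac1{2n}I(\bar U_0^n;\bar Y_i^n),\qquad
\tilde b_i=\frac1{2n}I(L_i,L_i';\bar Y_i^n|\bar U_0^n).
\]

Use a random superposition code with cloud center $\bar U_0^n$ and independently generated satellites $(L_i,L_i')$. Satellite $i$ carries a part of $M_i$ of rate $\min\{R_i,\tilde b_i\}$. The cloud center carries the remaining parts and the side message. Each receiver decodes the cloud center and its own satellite jointly, and Receiver~1 searches only among cloud centers with the correct side message. By the packing lemma \cite{EK}, the triple $(R_1,R_2,S)$ is achievable if
\begin{subequations}\label{eq:pack}
\begin{align}
R_1+(R_2-\tilde b_2)^+&\le\tilde a_1+\tilde b_1,\\
S+R_2+(R_1-\tilde b_1)^+&\le\tilde a_2+\tilde b_2.
\end{align}
\end{subequations}
Appendix~\ref{app:analysis} deduces that the given pair $\bR$ is achievable together with some $S>0$.

\smallskip
\textit{5) Relaying:}
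This step is the idea of \cite{WW}. Choose $\gamma_0\in(0,1)$ with $\gamma_0\log|\mathcal Y_1|<(1-\gamma_0)S$. In the first $\gamma_0N$ channel uses, send a nofeedback code of rates $\bR'$ for the enhanced channel. Receiver~1 returns its outputs. In the remaining uses, run Steps 1--4 with these outputs as the side message. A shared random cyclic shift of their index makes it uniform and independent of the other messages.

Receiver~2 recovers the outputs and can then run the decoder of the enhanced channel. This achieves $(1-\gamma_0)\bR+\gamma_0\bR'$ with perfect feedback from Receiver~1. Since $\bR\in\CN$, \eqref{eq:ts} gives \eqref{eq:move} for every $\RF{1}>0$.

\subsection{Coding Scheme II: Masking the noise (Theorem~\ref{thm:twins}, part 3)}\label{sec:schemeII}

Consider $W^{[2]}$. Let $u^n$ be $n$ uniform message signs for Receiver~1. Let $v^n$ encode Receiver~2's message with a capacity-achieving code for the BEC with erasure probability $1/2$.

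The transmitter first uses mode 3 with $\sigma_t=u_tv_t$, and Receiver~1 returns $A^n$. The transmitter then spends $n/C_1+o(n)$ uses of mode 1 to deliver the uniform signs $u_tA_t$ to both receivers. Receiver~1 knows $A^n$ and recovers $u^n$. Whenever $E_{2,t}=+1$, Receiver~2 computes $B_t\cdot u_tA_t=v_t$. It thus observes $v^n$ through the BEC.

This achieves the pair $(C_1,C_1/2)/(1+C_1)$. Since $C_2<1/2$, it satisfies
\[
\frac{R_1}{C_1}+\frac{R_2}{C_2}=\frac{1+C_1/(2C_2)}{1+C_1}>1.
\]
By \eqref{eq:ts}, for every $\RF{1}>0$ the convex set $\CF$ contains a point beyond the hypotenuse of $\mathcal T$. It also contains $\mathcal T$. Hence every positive pair of $\mathcal T$ is interior to it.

\section{Related setups and previous works}\label{sec:related}

\subsection{Origins of the coding ideas}
Sending an estimation error that is independent of, or uncorrelated with, the past outputs is the principle of Schalkwijk and Kailath \cite{SK} and of posterior matching \cite{SF}. It also underlies the Gaussian broadcast schemes in \cite{OL,Bhaskaran}. Feedback strategies serve as channel inputs in \cite{Kramer}, and Marton codewords are correlated with the preceding block in \cite{VP}. Scheme~I modulates the estimation error by a sign in the cloud center and balances the label rates so that neither user loses rate. Scheme~II is in the spirit of Dueck's example \cite{Dueck}, in which a noise sequence is broadcast after it has been fed back.

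\subsection{Channels on which feedback is useless}
Ravi et al.\ \cite{Ravi} showed that sufficiently noisy passive feedback can be useless on a stochastically degraded Gaussian channel. In Theorem~\ref{thm:twins} the feedback is perfect. Its converse also cannot come from an enhanced channel, because the resulting bound would apply to $W^{[2]}$ as well.

\subsection{What remains open}
The gain in Theorem~\ref{thm:all} depends on the auxiliary variables, and we have no lower bound on it that is uniform in $k$. The theorem therefore does not pass to the closure of $\bigcup_k\RM{k}$. We do not know whether, on every nondegenerate channel, feedback also improves the positive points of $\CN$ that lie in no $\RM{k}$.

\appendices

\section{Analysis of Scheme I (Theorem~\ref{thm:move})}\label{app:analysis}

\subsection{Entropies under the ideal law}
Let $F$ be a function of $\Omega$ and $F'$ a function of $\Omega'$. By \eqref{eq:law}, the density of $(F,K,F')$ with respect to the product of its marginals is $1+\varepsilon K\,\E[h|F]\,\E[g|F']$, with conditional expectations taken under $P$. The corresponding relative entropy is
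\[
J(F;F'):=H(F)+1+H(F')-H(F,K,F')=I(F,K;F').
\]
It does not decrease when $F$ or $F'$ is refined. It is zero exactly when one of the two conditional expectations vanishes. Since $h$ is a function of $Z_1$ and $g$ is a function of $(U_0,U_1)$, these facts and \eqref{eq:hg} give
\begin{gather}
J(U_0,Y_1;\Omega')=J(\Omega;U_0')=0,\label{eq:J0}\\
J(Z_1;U_0',U_1')=J(Z_1;Z_1')=J(\Omega;\Omega')=\iota_1,\label{eq:J1}\\
\iota_2:=J(Z_2;Z_2')>0,\qquad \iota_0:=J(U_0,Y_2;U_0',Y_2')\le\iota_2.\label{eq:J2}
\end{gather}
Also, $Y_i$ and $Y_i'$ are independent. Expanding the entropies, we obtain
\begin{equation}\label{eq:entropies}
\begin{aligned}
I(\bar U_0;\bar Y_1)&=2a_1,& H(\bar U_1|\bar U_0,\bar Y_1)&=2H(U_1|U_0,Y_1)-\iota_1,\\
I(\bar U_0;\bar Y_2)&=2a_2+\iota_0,\quad& H(\bar U_2|\bar U_0,\bar Y_2)&=2H(U_2|U_0,Y_2)-\iota_2+\iota_0.
\end{aligned}
\end{equation}

\subsection{The label rates are admissible}
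By \eqref{eq:J0}, $(K,U_0')$ is independent of $\Omega$. Conditioning $U_1,U_2$ on $\bar U_0$ is thus the same as conditioning on $U_0$, and the first application of Lemma~\ref{lem:bin} is valid.

For $Z=(\Omega,K,U_0')$, equations \eqref{eq:J0} and \eqref{eq:J1} give
\begin{align*}
H(U_1'|Z)&=H(U_1|U_0)-\iota_1\ge\rho_1-\iota_1\ge0,\\
H(U_1',U_2'|Z)&=H(U_1,U_2|U_0)-\iota_1=(\rho_1-\iota_1)+\rho_2,\\
H(U_2'|Z)&=H(U_2|U_0)-J(\Omega;U_0',U_2').
\end{align*}
If $c>0$, the last $J$-term is at most $\iota_1\le r_2$. If $c=0$, it is zero because $\E[g|U_0,U_2]=\E[g|U_0]=0$. In both cases $H(U_2'|Z)\ge\rho_2$, so the second application is valid too.

\subsection{The rates of the outer code}
Both the ideal and the actual law can be generated in the order
\[
\bar U_0^n,\quad (L_1,L_2),\quad \Omega^n,\quad (L_1',L_2'),\quad \Omega'^n.
\]
In the ideal law, each block of outputs has conditional law $W^n$ given the inputs and everything generated earlier. For the first block this follows from \eqref{eq:J0}, and for the second from the fact that $g$ does not involve outputs. The two laws therefore use the same conditional laws except at the two label steps.

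By Lemma~\ref{lem:bin} and the triangle inequality, their total variation distance is $o(1)$. All alphabets have size $2^{O(n)}$, so corresponding entropies differ by $o(n)$.

In the actual law the labels are uniform and independent of $\bar U_0^n$. In the ideal law, $H(L_i,L_i'|\bar U_0^n,\bar Y_i^n)\le nH(\bar U_i|\bar U_0,\bar Y_i)$. Together with \eqref{eq:entropies}, this yields
\begin{equation}\label{eq:tilde}
\begin{aligned}
\tilde a_1&=a_1+o(1),&\tilde b_1&\ge b_1-r_1-o(1),\\
\tilde a_2&=a_2+\iota_0/2+o(1),\quad&\tilde b_2&\ge b_2-r_2+(\iota_2-\iota_0)/2-o(1).
\end{aligned}
\end{equation}
In the bound on $\tilde b_1$, the loss $\iota_1$ in label rate is cancelled by the reduction $\iota_1$ in \eqref{eq:entropies}.

Take $S=\iota_2/2>0$. Conditions \eqref{eq:pack} are equivalent to
\begin{align*}
R_1&\le\tilde a_1+\tilde b_1,& R_1+R_2&\le\tilde a_1+\tilde b_1+\tilde b_2,\\
S+R_2&\le\tilde a_2+\tilde b_2,& S+R_1+R_2&\le\tilde a_2+\tilde b_1+\tilde b_2.
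\end{align*}
By \eqref{eq:tilde}, all four hold up to $o(1)$. For the left two use \eqref{eq:split}. For the right two use \eqref{eq:sum}, $r_1+r_2=c$, and $\iota_0\le\iota_2$. The right-hand sides are nonnegative, so for each $\eta\in(0,1)$ the triple $(1-\eta)(R_1,R_2,S)$ satisfies the inequalities exactly once $n$ is large. Hence $(R_1,R_2,S)$ is achievable. With Step 5, this proves Theorem~\ref{thm:move}.

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

A code for $W^k$ with feedback rates $k\RF{i}$ is a code for $W$ with feedback rates $\RF{i}$. By Lemma~\ref{lem:nondeg} we may therefore take $k=1$. Let $\bR\in\mathcal P(U_0,U_1,U_2)$ be positive.

We use the following consequence of nondegeneracy, obtained by conditioning on the values of $U$. If $U-X-(Y_1,Y_2)$ is a Markov chain and $H(X|U)>0$, then
\begin{equation}\label{eq:pos}
I(X;Y_i|U)>0\quad\text{and}\quad I(X;Y_i|U,Y_{3-i})>0,\qquad i=1,2.
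\end{equation}

\subsection{The enhanced regions leave room}
We claim that $\CE{1}$ contains a pair $\bR'>\bR$. Take $P_{UX}$ as in \eqref{eq:outer}.

Suppose that $H(X|U)>0$. By \eqref{eq:pos}, $R_1\le I(U;Y_1)<C_1$ and $\eta:=I(X;Y_1|U,Y_2)>0$. On the enhanced channel Receiver~2 can decode $M_1$, so rate can be transferred from user 1 to user 2. Hence \eqref{eq:outer} and \eqref{eq:enh} show that $(R_1,R_2+\eta)\in\CE{1}$. Time sharing this pair with a small fraction of $(C_1,0)$ gives $\bR'$.

Suppose instead that $H(X|U)=0$. Then $R_1+R_2\le C_1$. Nondegeneracy gives $C_{12}>C_1>0$, so $R_1/C_1+R_2/C_{12}<1$. The segment from $(C_1,0)$ to $(0,C_{12})$ lies in $\CE{1}$ and contains a suitable $\bR'$.

By symmetry the claim also holds for $\CE{2}$. It now suffices to represent $\bR$ so that one of the two versions of Theorem~\ref{thm:move} applies. That theorem then yields a point of $\CF$ that exceeds the positive pair $\bR$ in both coordinates, so $\bR$ is interior to $\CF$.

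\subsection{Superposition coding}
Let $\bR\in\mathcal P(U,\mathrm{const},X)$. We may assume that $H(X|U)>0$. Indeed, otherwise $R_1+R_2\le\min_iI(X;Y_i)$, and in particular $X$ is nonconstant. Replace $U$ by an erased version of $X$ that reveals $X$ with probability $t=R_1/(R_1+R_2)<1$. Then $a_i=tI(X;Y_i)$ and $b_2=(1-t)I(X;Y_2)$, so \eqref{eq:marton} still holds.

Now $c=0$, and with the indices exchanged, \eqref{eq:cond} reads $I(X;Y_1|U)>0$ and $I(X;Y_1|U,Y_2)>0$. Both hold by \eqref{eq:pos}. Theorem~\ref{thm:move} thus applies with feedback from Receiver~2, which proves the assertion about $\mathcal R_{\mathrm{sp}}$.

\subsection{General Marton coding}
Suppose first that $H(X|U_0,U_2)=0$, and put $U=(U_0,U_1)$. Then $a_1+b_1=I(U;Y_1)$ and $a_2+b_2=I(X;Y_2)$. Data processing gives $b_1\le c$, and
\[
b_2-c\le I(U_2;Y_2|U_0,U_1)=I(X;Y_2|U).
\]
Thus \eqref{eq:marton} implies $R_1\le I(U;Y_1)$ and
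\[
R_1+R_2\le\min\{I(U;Y_1)+I(X;Y_2|U),\ I(X;Y_2)\}.
\]
This means that $\bR\in\mathcal P(U,\mathrm{const},X)$, the case just treated. The case $H(X|U_0,U_1)=0$ is symmetric.

Suppose finally that both conditional entropies are positive. By \eqref{eq:pos},
\begin{align*}
I(U_1;U_2,Y_2|U_0)&\ge I(U_1;Y_2|U_0,U_2)=I(X;Y_2|U_0,U_2)>0,\\
I(U_1;U_2,Y_2|U_0,Y_1)&\ge I(U_1;Y_2|U_0,U_2,Y_1)=I(X;Y_2|U_0,U_2,Y_1)>0.
\end{align*}
So \eqref{eq:cond} holds, and by symmetry it also holds with the indices exchanged. If $c=0$, either version of Theorem~\ref{thm:move} applies. If $c>0$, then \eqref{eq:sum} forces at least one inequality in \eqref{eq:single} to be strict, and the corresponding version applies. This completes the proof.

\section{Converse for Theorem~\ref{thm:twins}}\label{app:converse}

We show that every pair achievable on $W^{[1]}$ with perfect feedback satisfies $\kappa R_1+R_2\le C_2$.

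For a tuple $Z$ of $d$ signs, write $D(Z|G)=d-H(Z|G)$. This quantity is nonnegative, obeys the chain rule, and does not decrease under further conditioning. A single sign with mean $m$ satisfies
\begin{equation}\label{eq:quad}
\tfrac23m^2\le 1-H_b\Big(\frac{1+m}{2}\Big)\le m^2.
\end{equation}
Indeed, the middle term is a power series in $m^2$ with nonnegative coefficients that sum to one, and it starts with $m^2/(2\ln2)$.

\subsection{Single-letter bounds}
Put $\hat A=(A,E_1)$ and $\hat T=(T,E_2)$, so that $Y_1=(V,\hat A)$ and $Y_2=(V,\hat T,B)$. Fix a code of length $N$ and write $M=(M_1,M_2)$. Let $\alpha_j$ be the expected fraction of channel uses in mode $j$. Define
\begin{gather*}
\hat R_1=\tfrac1NI(M_1;V^N,\hat A^N|M_2),\qquad
\hat R_2=\tfrac1NI(M_2;V^N,\hat T^N,B^N),\qquad
s=\tfrac1ND(V^N|M_2),\\
\Delta=\alpha_1C_1-\hat R_1-s,\qquad
\Sigma=\alpha_2C_2+\tfrac12\alpha_3+\Delta.
\end{gather*}
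By Fano's inequality it suffices to prove that $\kappa\hat R_1+\hat R_2\le C_2$.

The input $X_t$ is a function of $M$ and the earlier outputs. Memorylessness therefore gives
\begin{equation}\label{eq:total}
D(V^N,\hat A^N,\hat T^N,B^N|M)=N(\alpha_1C_1+\alpha_2C_2+\tfrac12\alpha_3)=N(\Sigma+\hat R_1+s).
\end{equation}
We have $D(V^N,\hat A^N|M)=D(V^N,\hat A^N|M_2)+N\hat R_1\ge N(s+\hat R_1)$. Subtracting this from \eqref{eq:total} yields
\begin{equation}\label{eq:multi1}
D(\hat T^N,B^N|M,V^N,\hat A^N)\le N\Sigma.
\end{equation}
Removing $M_1$ from the conditioning in \eqref{eq:total} lowers the left side by at least $N\hat R_1$. Subtracting $D(V^N|M_2)$ afterwards yields
\begin{equation}\label{eq:multi2}
D(\hat A^N,\hat T^N,B^N|M_2,V^N)\le N\Sigma.
\end{equation}

Let $Q$ be an independent uniform time index, and let symbols without a time index refer to time $Q$. Put
\[
G=(Q,M_2,V^N,\hat T^{Q-1},B^{Q-1}).
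\]
Since $G$ contains future outputs, it may depend on the noise at time $Q$; we assume no Markov chain for it. Define
\[
\tau=D(\hat T|G),\qquad \nu=D(B|G,\hat T),\qquad \ell=D(E_1|G,\hat T).
\]
Apply the chain rule over time to $N\hat R_2\le D(V^N,\hat T^N,B^N|M_2)$, to \eqref{eq:multi2}, and to \eqref{eq:multi1}, and drop conditioning where needed. This gives, respectively,
\begin{gather}
\hat R_2\le s+\tau+\nu,\label{eq:s1}\\
\tau+\nu+\ell\le D(\hat T,B,\hat A|G)\le\Sigma,\label{eq:s2}\\
D(\hat T|G,X,\hat A)+D(B|G,\hat T,X,\hat A)\le\Sigma.\label{eq:s3}
\end{gather}
For \eqref{eq:s3} we used that $(M,V^N,\hat A^N,\hat T^{t-1},B^{t-1})$ determines $X_t$.

Let $\mathcal E$ be the event that $X$ has mode 3 and $E_1=+1$, so that $\Pr(\mathcal E)=\alpha_3/2$. Put
\[
m=\E[B|G,\hat T,X,\hat A],\qquad \delta=\tfrac23\E[m^2\mathbf 1_{\mathcal E^c}].
\]
The pair $(X,\hat A)$ determines whether $\mathcal E$ occurs, and on $\mathcal E$ it determines $B$. By \eqref{eq:quad}, the second term in \eqref{eq:s3} is thus at least $\alpha_3/2+\delta$. The first term is at least $\tau$, and also at least $D(\hat T|X)=\alpha_2C_2$. Hence
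\begin{equation}\label{eq:delta}
0\le\delta\le\Delta,\qquad \tau+\delta\le\alpha_2C_2+\Delta.
\end{equation}

\subsection{The cost of not knowing the erasure flag}
Define the following functions of $(G,\hat T)$:
\[
\pi=\Pr(\mathcal E|G,\hat T),\qquad w=\E[E_1|G,\hat T],\qquad e=\E\big[|m|\mathbf 1_{\mathcal E^c}\big|G,\hat T\big].
\]
Then $|\E[B|G,\hat T]|\le\pi+e$. The event $\mathcal E$ requires $E_1=+1$, so $\pi\le(1+|w|)/2$. This is the step that fails for $W^{[2]}$. It implies
\[
\pi^2\le\frac\pi2+\frac{\pi|w|}{2}\le\frac\pi2+\frac{\pi^2}{6}+\frac38w^2,
\]
and therefore
\[
(\pi+e)^2\le\frac54\pi^2+5e^2\le\frac34\pi+\frac9{16}w^2+5e^2.
\]
By \eqref{eq:quad}, $\nu\le\E[(\pi+e)^2]$ and $\E[w^2]\le\frac32\ell$. Moreover, $\E[\pi]=\alpha_3/2$, and $\E[e^2]\le\frac32\delta$ by Jensen's inequality. Taking expectations, we obtain
\begin{equation}\label{eq:key}
\nu\le\tfrac38\alpha_3+\ell+8\delta.
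\end{equation}

\subsection{Combining the bounds}
By \eqref{eq:key}, \eqref{eq:s2}, and \eqref{eq:delta},
\[
2(\tau+\nu)\le(\tau+\nu+\ell)+(\tau+\delta)+7\delta+\tfrac38\alpha_3
\le2\alpha_2C_2+\tfrac78\alpha_3+9\Delta.
\]
Together with \eqref{eq:s2}, this gives the two bounds
\[
\tau+\nu\le\alpha_2C_2+\tfrac7{16}\alpha_3+\tfrac92\Delta,
\qquad
\tau+\nu\le\alpha_2C_2+\tfrac12\alpha_3+\Delta.
\]
Average them with weights $\theta$ and $1-\theta$. By \eqref{eq:param} and $\Delta\ge0$, we get $\tau+\nu\le(\alpha_2+\alpha_3)C_2+\kappa\Delta$. Finally, \eqref{eq:s1} and the definition of $\Delta$ yield
\[
\kappa\hat R_1+\hat R_2\le\kappa(\alpha_1C_1-s-\Delta)+s+(\alpha_2+\alpha_3)C_2+\kappa\Delta
=C_2-(\kappa-1)s\le C_2.
\]
This proves the converse.

\end{document}
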